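\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,float}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\sy}[1]{\textsf{#1}}
\newcommand{\BU}{\mathcal{BU}}

\title{Deterministic Self-Stabilization without Global Knowledge:\\ Unison in Bounded Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the unison problem, every processor must increment its clock forever while staying within one unit of its neighbors. The known deterministic self-stabilizing solutions for arbitrary anonymous networks use either unbounded variables or a known bound on a global parameter, such as the size or the diameter. In both cases their memory grows with the network.

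We show that this can be avoided. For every period $K\geq 3$, we give one deterministic protocol that stabilizes on every connected anonymous network under the weakly fair distributed daemon, in a polynomial number of rounds. Besides its clock, a processor stores a constant number of bits and of pointers to neighbors. On networks of bounded degree, the protocol is therefore a finite automaton. We also prove that no such protocol can tolerate an unfair daemon or keep its clocks running at a constant rate.
\end{abstract}

\section{Introduction}

A \emph{self-stabilizing} system~\cite{D74} recovers from any corruption of its memory. In an asynchronous network, one of the first things it has to recover is a common pace. The \emph{unison} problem captures this need: neighboring clocks must differ by at most one, and every clock must advance infinitely often. Dubois, Potop-Butucaru and Tixeuil~\cite{DPT} stress that a useful unison is \emph{universal}, meaning that it does not depend on the communication graph. They study how the existence of a universal crash-tolerant unison depends on the fairness of the scheduler. Their clocks are unbounded integers, and they leave bounded clocks aside.

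Even without crashes, universality and bounded memory have not been obtained together. Unbounded counters give a universal solution~\cite{AKMPV}. The bounded solutions of Couvreur, Francez and Gouda~\cite{CFG} and of Boulinier, Petit and Villain~\cite{BPV} are tuned to the size or to the cycle structure of the network. The best current solutions, by Emek and Keren~\cite{EK} and by Devismes, Ilcinkas, Johnen and Mazoit~\cite{DIJM}, use $O(\log D)$ bits given a bound $D$ on the diameter. The obstacle is deadlock. Clocks modulo $K$ may increase all the way around a cycle, so that each processor waits for the previous one. Locally, this looks like a long and legitimate line of processors waiting for a slow one. For the synchronous problem of making all clocks \emph{equal}, Charron-Bost and Penet de Monterno~\cite{CP} proved that bounded memory is impossible, even on undirected rings (see also Richard~\cite{R17}).

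Very small memory is known to suffice once symmetry is broken. With a distinguished processor, phase synchronization takes $O(\log\Delta+\log K)$ bits, where $\Delta$ is the maximum degree~\cite{TJH}. Rings of prime size can elect such a processor in constant space under a central daemon~\cite{ILS}. The work closest to ours is that of Itkis and Levin~\cite{IL94,IL05}, who use constantly many bits and pointers on arbitrary networks. They build forests and static orientations deterministically, with the help of aperiodic sequences. They then synchronize the network from an elected center, and this election needs randomness. Awerbuch and Ostrovsky~\cite{AO} give a network reset with $O(\log^* n)$ bits per edge, where $n$ is the number of processors.

In this paper, we settle the deterministic anonymous case. We start with two limits that hold already on rings (Section~\ref{sec:neg}). Under an unfair daemon, $\Omega(\log n)$ bits are necessary. Under a weakly fair daemon, a protocol with bounded memory must be arbitrarily slow on some rings, and it must accept as legitimate some configurations whose clocks wind around the ring. The second fact rules out the usual approach, which repairs the clocks until they are the residues of consistent integer counters.

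Our main result is positive (Section~\ref{sec:pos}). Under the weakly fair distributed daemon, there is a deterministic universal self-stabilizing unison with $O(\log\Delta+\log K)$ bits per processor and polynomial stabilization time. It uses no identifier, no leader and no bound on any parameter of the network. To our knowledge, no such protocol was known even for bounded degree.

The idea is to turn disagreement into memory. Processors form clusters, which try to run the same program in lockstep. Clusters that disagree merge, and clusters that always agree have no need to merge. A cluster advances its clocks only after checking that the resulting lines of waiting processors are short compared with its own size. A longer line then proves that a fault has occurred. Table~\ref{tab} sums up the results, and Section~\ref{sec:concl} lists open questions.

\begin{table}[H]\centering
\begin{tabular}{|l|l|l|}\hline
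Daemon & Task & Memory independent of $n$\\\hline\hline
Synchronous & Equal clocks & Impossible \cite{CP}\\\hline
Unfair & Unison & Impossible (Prop.~\ref{prop:unfair})\\\hline
Weakly fair & Unison at constant rate, or without winding & Impossible (Prop.~\ref{prop:slow})\\\hline
Weakly fair & Unison & Possible (Theorem~\ref{thm})\\\hline
\end{tabular}
\caption{Deterministic self-stabilizing clocks in anonymous networks}\label{tab}
\end{table}

\section{Model, Problem and Specifications}

The network is a finite connected simple undirected graph with $n\geq2$ processors. Processors have no identifiers and run the same deterministic program. Each one has an arbitrary local order on its incident edges. A state consists of bits and of \emph{pointers}, each of which is null or designates a neighbor. A processor reads its own state and those of its neighbors, and it can tell whether a neighbor's pointer designates it. Faults are transient, and no processor crashes.

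A processor is \emph{enabled} if its program prescribes an action. In a \emph{step}, the \emph{distributed daemon} activates a nonempty set of enabled processors. They all read the current configuration and then update their states. A \emph{central} daemon activates one processor per step, and the \emph{synchronous} execution activates all enabled ones. An \emph{unfair} daemon is otherwise unconstrained. A \emph{weakly fair} daemon eventually activates any processor that stays enabled. We regard a disabled processor as activated with no effect, so weak fairness means that every processor is activated infinitely often. A \emph{round} is a minimal interval in which every processor is activated. Unless stated otherwise, the daemon is distributed and weakly fair.

\paragraph{Unison.} Fix $K\geq3$. Every processor $v$ has a clock $c_v\in\mathbb Z_K$. A neighbor $u$ is \emph{behind} $v$ if $c_u=c_v-1$. An increment of $c_v$ is \emph{legal} if, just before it, every neighbor of $v$ has clock $c_v$ or $c_v+1$.

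\begin{definition}[asynchronous unison]
An execution satisfies \textbf{AU} if it has the following two properties.\\
\textbf{Safety:} neighboring clocks always differ by at most one modulo $K$, and clocks change only by legal increments.\\
\textbf{Liveness:} every clock is incremented infinitely often.
\end{definition}

\begin{definition}[self-stabilization]
A configuration is \emph{legitimate} if all executions starting from it satisfy \textbf{AU}. A protocol is a \emph{self-stabilizing unison} if every execution, from any configuration, reaches a legitimate configuration.
\end{definition}

Every configuration reachable from a legitimate one is legitimate. A protocol is \emph{universal} if it works on all networks. It has \emph{bounded memory} if the number of states of a processor is finite and depends only on its degree and on $K$.

\section{Impossibility Results}\label{sec:neg}

Both results concern rings in which every processor lists its left edge first.

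\subsection{Impossibility Result due to Unfair Daemon}

The first one is a pumping argument, in the tradition of the memory bounds of Israeli and Jalfon~\cite{IJ}.

\begin{proposition}\label{prop:unfair}
Let $n\geq4$. A self-stabilizing unison for all rings of size at most $n$ under the unfair central daemon has at least $\sqrt n$ states.
\end{proposition}

\begin{proof}
On the ring $p_0,\dots,p_{n-1}$, activate $p_0$ only when no other processor is enabled. By liveness, we reach states $x_0,\dots,x_{n-1}$ in which $p_1,\dots,p_{n-1}$ are disabled. Put $x_n=x_0$. With fewer than $\sqrt n$ states, $(x_i,x_{i+1})=(x_j,x_{j+1})$ for some $0\leq i<j<n$. Close the word $x_{i+1}\cdots x_j$ into a ring, repeating it up to length $3$ or $4$ if it is shorter than $3$. Every processor of this ring sees what one of $p_1,\dots,p_{n-1}$ saw. The ring is deadlocked, a contradiction.
\end{proof}

\subsection{Impossibility Results due to Symmetry}

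In a safe configuration of a ring, each difference $c_{i+1}-c_i$ has a representative in $\{-1,0,1\}$. The \emph{slope} is the average of these representatives. It is nonzero exactly when the clocks wind around the ring, and legal increments preserve it. The next proof shifts an execution in time by an amount proportional to position, as is done in~\cite{CP}, and then iterates this operation.

\begin{proposition}\label{prop:slow}
Consider a self-stabilizing unison with bounded memory for all rings. Some ring has a legitimate configuration of nonzero slope. Moreover, for every $\eta>0$, some ring has a legitimate synchronous execution in which each clock advances by less than $\eta$ per step on average.
\end{proposition}

\begin{proof}
View ring configurations as periodic sequences indexed by $\mathbb Z$, and let $S$ be the synchronous step. Call $x$ \emph{recurrent} if $S^px=x$ for some $p\geq1$. Every periodic sequence evolves into a recurrent one. A recurrent $x$ is legitimate on every ring whose size is a multiple of its spatial period, because its synchronous execution is weakly fair and returns to $x$. In this execution all clocks advance at a common rate $\rho(x)>0$.

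Define the periodic sequence $y_i=(S^{i\bmod p}x)_i$. Start from $x$ on a large ring, and in steps $t=1,\dots,N$ activate the processors $t,\dots,2N-t$. This produces $y_0,\dots,y_N$ at positions $0,\dots,N$. Hence every finite window of $y$ occurs in a legitimate configuration. A violation of safety depends on a finite window only, so the synchronous execution from $y$ is safe. It reaches a recurrent $x'$ with the same slope as $y$.

The clocks of $S^tx$ lift to integers $h(i,t)=\mathrm{slope}(x)\,i+\rho(x)\,t+O(1)$, and those of $y$ lift to $h(i,i)$. Thus
\[\mathrm{slope}(x')=\mathrm{slope}(x)+\rho(x).\]
Iterating from any recurrent sequence gives strictly increasing slopes in $[-1,1]$. Some of them are nonzero, and the rates tend to $0$.
\end{proof}

\section{A Universal Protocol with Bounded Memory}\label{sec:pos}

Our protocol $\BU$ has three parts: a detector that destroys cycles of parent pointers, a forest whose trees merge, and the clock program run by each tree. Certifying the absence of cycles by an aperiodic sequence is the idea of Itkis and Levin~\cite{IL94,IL05}. Our labels combine the paperfolding sequence, which they also use, with the Tower of Hanoi sequence (see~\cite{AARS}). We give a complete detector, because we need one that raises no false alarm while trees merge and their roots move. The waves are the classical propagation of information with feedback~\cite{BDPV}, and roots move by the rotor rule~\cite{PDDK}.

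\subsection{The Algorithm}

\paragraph{Clusters and waves.} Each processor has a parent pointer, and is a \emph{root} if this pointer is null. A \emph{cluster} is a connected component of the graph of parent pointers. Two processors that point to each other form a \emph{pair}, and a longer cycle of pointers is a \emph{loop}. Each cluster thus contains one root, one pair or one loop. We call $v$ a \emph{child} of $p$ if $v$ points to $p$ and they do not form a pair.

A root controls its tree by \emph{waves}. Each processor is \emph{idle}, \emph{busy} or \emph{done}. A non-root $v$ with parent $p$ has three rules.
\begin{itemize}
\item[(S)] If $v$ is idle, $p$ is busy and all children of $v$ are idle, then $v$ becomes busy. It reads the type and the argument of the wave from $p$ and performs the requested action.
\item[(F)] If $v$ is busy and all its children are done, then $v$ combines their reports into its own and becomes done.
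\item[(I)] If $v$ is done and $p$ is not busy, then $v$ becomes idle.
\end{itemize}
A root launches a wave once all its children are idle, by becoming busy and performing the action. It ends the wave, and becomes idle, once they are all done.

\paragraph{Labels.} A processor is either \emph{blank} or has a label $(m,\varepsilon,b)\in\mathbb Z_6\times\{1,-1\}\times\{L,R\}$. Roots are blank. The \emph{level} of an integer $i\neq0$ is the largest $k$ such that $2^k$ divides $i$. The \emph{canonical} label of $i$ is
\[m=i\bmod 6,\qquad \varepsilon=(-1)^k,\qquad b=L\iff i/2^k\equiv1\pmod4.\]
There are six \emph{tracks} $H_0,H_1,H_2,T_0,T_1,T_2$, with indices modulo $3$. A label $(m,\varepsilon,b)$ puts at most one bracket on each track:
\begin{itemize}
\item it opens a bracket on $H_{m+\varepsilon}$ and closes one on $H_{m-\varepsilon}$;
\item it opens a bracket on $T_{m+\varepsilon}$ if $b=L$, and closes one on $T_m$ if $m$ is even.
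\end{itemize}
In a word of labels, an opening bracket and a later closing bracket on the same track are \emph{matched} if the brackets between them on that track are balanced. Two labels \emph{clash} on an $H$ track if they have the same $b$, and on a $T$ track if they have the same $\varepsilon$. A word is \emph{valid} if:
\begin{itemize}
\item[(W1)] $m$ increases by one from each letter to the next, and $\varepsilon=1$ whenever $m$ is odd;
\item[(W2)] no two labels matched on a track clash on that track.
\end{itemize}
In a cluster, words are read from parent to child.

\paragraph{The detector.} To test (W2), each opening bracket keeps sending its label to the brackets matched with it. Messages of enclosing brackets travel through it in unary. The test therefore continues even when everything outside is blocked.

A labeled processor runs one \emph{station} per track. It is an \emph{opener}, a \emph{closer}, or a \emph{relay} if the label has no bracket there. The messages are \sy{inc}, \sy{send}, \sy{get}, and $\sy{poll}_\lambda$ for each label $\lambda$. We identify them with the integers $0,\dots,M-1$. A station has registers $out$ and $ans$. To perform $\mathrm{call}(a)$, it first waits until all its children have $ans=\bot$. It then displays $out=a$ until they all have $ans\in\{0,1\}$, and returns the conjunction of these bits. At all other times $out=\bot$. A message is \emph{pending} at a station if its parent displays it and the station has $ans=\bot$. The station \emph{answers} by setting $ans$, and it clears $ans$ whenever its parent has $out=\bot$. The code is Algorithm~\ref{alg:det}. In the \emph{initial state} of a station, the program is at its beginning, $ans=\bot$, $reg=0$, and the forwarder is free.

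\begin{algorithm}[H]
\caption{Stations of a processor with label $\lambda$}\label{alg:det}
\textbf{Relay.} Forever: wait for a pending message $a$, pick it up, and answer $\mathrm{call}(a)$.\smallskip

\textbf{Opener.} Forever: perform $\mathrm{call}(\sy{poll}_\lambda)$; then, if a message $a$ is pending, pick it up and\\
\hspace*{2em}perform $\mathrm{call}(\sy{inc})$ $a$ times, then $\mathrm{call}(\sy{send})$;\\
\hspace*{2em}repeat $\mathrm{call}(\sy{poll}_\lambda)$ until it returns $1$;\\
\hspace*{2em}answer $\mathrm{call}(\sy{get})$.\smallskip

\textbf{Closer.} It has a register $reg\in\mathbb Z_M$ and a second thread, the \emph{forwarder}, which is either free or performing one call. It picks up and answers a pending message in a single step:\\
\hspace*{2em}\sy{inc}: increment $reg$; answer $1$.\\
\hspace*{2em}\sy{send}: if the forwarder is free, make it start $\mathrm{call}(reg)$; answer $1$.\\
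\hspace*{2em}$\sy{poll}_\mu$: raise an \emph{alarm} if $\mu$ and $\lambda$ clash; answer $1$ if the forwarder is free, else $0$.\\
\hspace*{2em}\sy{get}: set $reg:=0$; answer the result of the last call of the forwarder.
\end{algorithm}

Labels are written by a wave of type \sy{Install}. When a non-root executes (S) in this wave, we say that it is \emph{installed}. It takes a label computed beforehand, puts its stations in their initial states, and \emph{pauses} them. It lifts the pause when it is not busy or has no idle child.

\paragraph{Cuts.} To be \emph{cut} is to become a blank root at the beginning of Algorithm~\ref{alg:root}. The rotor and the variables of the clock program, defined below, are kept. A member of a pair is cut unless it is blank and its partner is labeled, and it takes no other action. A non-root $v$ outside a pair, with parent $p$, is cut in the following cases:
\begin{itemize}
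\item[(C1)] $v$ raises an alarm;
\item[(C2)] $v$ is labeled, and either $m_v$ is odd and $\varepsilon_v=-1$, or $p$ is labeled and not paused and $m_v\neq m_p+1$;
\item[(C3)] $v$ is busy and $p$ is not;
\item[(C4)] $v$ is blank and $p$ is not a root.
\end{itemize}
The cut of a labeled processor paired with a blank one is part of normal operation. Every other cut is \emph{faulty}.

\paragraph{The program of a root.} Every processor displays a \emph{symbol} $\sigma$ from the set
\[\{\sy{Rest},\sy{Init},\sy{Read}_0,\sy{Read}_1,\sy{Write},\sy{Move},\sy{Reset}\},\]
which is ordered arbitrarily. The waves \sy{Publish} and \sy{Install} copy the symbol of the root to its tree. Each processor also keeps a pointer called its \emph{rotor}. A root runs Algorithm~\ref{alg:root} until it sets its parent pointer.

\begin{algorithm}[H]
\caption{Program of a root $x$}\label{alg:root}
\begin{enumerate}
\item Have every non-root of the tree compute the canonical label of its depth. Run \sy{Install}.
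\item Run a wave in which each processor \emph{checks} that all its neighbors display the same symbol as itself. If all checks succeed, do the \emph{work} of $\sigma_x$, replace $\sigma_x$ by the next symbol, and run \sy{Publish}.
\item If some neighbor asks $x$, let $z$ be the first one. \emph{Offer} to $z$ for as long as $z$ asks $x$. If $z$ is then a child of $x$, set $\sigma_x:=\sy{Rest}$ and go to line 1.
\item If some neighbor has a smaller symbol, let $y$ be the first one. \emph{Ask} $y$ throughout the following loop. Run \sy{Publish}; then, in one step, point to $y$ if $y$ offers to $x$ (a \emph{join}), and otherwise leave the loop if $\sigma_y\geq\sigma_x$.
\item If $x$ has no child, go to line 1. Otherwise advance the rotor to the next child in cyclic order, and point to that child (a \emph{handoff}).
\end{enumerate}
\end{algorithm}

Line 1 computes the labels in scratch variables. A first wave computes depths modulo $6$ and marks all non-roots. Then, for $k=0,1,\dots$ and while marks remain, a wave carrying $(-1)^k$ numbers the marked processors along each branch modulo $4$. Those numbered $1$ or $3$ take this sign, take $b=L$ or $b=R$ respectively, and remove their marks. Before wave $k$, the marked depths are the multiples of $2^k$, so the labels are canonical.

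\paragraph{The clock program.} The work of each symbol is done by waves.
\begin{description}
\item[\sy{Rest}.] Nothing is done. The next symbol is \sy{Init}.
\item[\sy{Init}.] Each processor clears two flags, \emph{peeled} and \emph{counted}. The next symbol is $\sy{Read}_1$.
\item[$\sy{Read}_\beta$.] A processor $v$ \emph{passes} if each neighbor either has clock $c_v$ or $c_v+1$, or is behind $v$ and peeled. It records the outcome, and it also remembers the outcome of the first \sy{Read} since \sy{Init}. The next symbol is \sy{Write}.
\item[\sy{Write}.] Each processor sets \emph{peeled} to the outcome of its last \sy{Read}. Let $\beta=1$ if some processor of the cluster has just become peeled, and $\beta=0$ otherwise. The root also tries to set \emph{counted} at exactly one more processor. One wave finds the subtrees containing an uncounted processor, and a second one routes a token to such a processor. The next symbol is:
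\begin{center}
\begin{tabular}{l|c|c}
 & whole cluster peeled & otherwise\\\hline
one more processor was counted & \sy{Move} & $\sy{Read}_\beta$\\
all were counted already & \sy{Rest} & \sy{Reset}
\end{tabular}
\end{center}
\item[\sy{Move}.] Each processor that passed the first \sy{Read} increments its clock, if this is legal. The next symbol is \sy{Rest}.
\item[\sy{Reset}.] Each processor sets its clock to $0$. The next symbol is \sy{Rest}.
\end{description}
A \sy{Read} and the following \sy{Write} form a \emph{sweep}. A cluster of size $s$ thus moves if it is wholly peeled within $s$ sweeps. It resets if it is not wholly peeled after $s+1$ sweeps.

\paragraph{Conventions.} A cut overrides every other action. Otherwise an activated processor takes one step in each unpaused thread, with the wave rules applied last. The state space enforces the following: roots are blank; blank processors have $out=\bot$; $out$ is determined by the control state of the station; and only roots ask or offer. Whether a root is busy, asks or offers is determined by its position in Algorithm~\ref{alg:root}. Everything else is arbitrary initially. A processor stores its clock, $O(1)$ bits and $O(1)$ pointers.

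\subsection{Correctness Proof Road Map}

\begin{enumerate}
\item The detector destroys every loop and never rejects properly installed labels (Section~\ref{sec:det}).
\item Each processor suffers at most one faulty cut. The clusters eventually stop changing, and each of them advances forever in the clock program (Section~\ref{sec:forest}).
\item Resets eventually cease, and clocks keep advancing. After a long enough period without a reset, no schedule can cause another one, even if it causes more joins (Section~\ref{sec:clock}).
\item All of this takes polynomially many rounds (Section~\ref{sec:time}).
\end{enumerate}

\subsection{Proof of the Detector}\label{sec:det}

\begin{lemma}\label{lem:word}
The canonical labels of $1,2,3,\dots$ form a valid word. No periodic word indexed by $\mathbb Z$ is valid.
\end{lemma}

\begin{proof}
For a multiple $a$ of $2^k$, let $W_k(a)$ be the canonical word strictly between $a$ and $a+2^k$. We claim that, after cancelling matched brackets:
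\begin{itemize}
\item on the $H$ tracks, $W_k(a)$ leaves $k$ closing brackets on $H_a$, $k$ opening brackets on $H_{a+2^k}$, and nothing on the third track;
\item on the $T$ tracks, it leaves one opening bracket on $T_{a+2^k}$ if $k\geq1$ and $a/2^k$ is even, and nothing otherwise.
\end{itemize}
This is clear for $k=0$. Next, $W_{k+1}(a)$ consists of $W_k(a)$, the position $y=a+2^k$, and $W_k(y)$. Let $a'=a+2^{k+1}$. The numbers $a,y,a'$ are distinct modulo $3$. Since $y$ has level $k$ and $2^k\equiv(-1)^k\pmod 3$, it closes on $H_a$ and opens on $H_{a'}$. The brackets on $H_y$ cancel, which gives the first item. If $k\geq1$, then $y$ closes the bracket left by $W_k(a)$ on $T_y$. It opens on $T_{a'}$ exactly when $a/2^{k+1}$ is even, and $W_k(y)$ leaves nothing. This gives the second item.

Let $P_k$ be the following property of a word: position $i$ has $m=i\bmod6$, the labels of level below $k$ are canonical, and those of level $k$ have $\varepsilon=(-1)^k$. Under $P_k$, the claim has two consequences for a position $x$ of level $k$.
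\begin{itemize}
\item[(a)] It is matched with $x+2^{k+1}$ on $H_{x+2^k}$. Indeed, the midpoint $x+2^k$ has no bracket on that track, whatever its sign.
\item[(b)] If it has $b=L$, it is matched with the even position $x+2^k$ on $T_{x+2^k}$.
\end{itemize}
In the canonical word, this lists the match of every opening bracket. The values of $b$ differ in (a). In (b), the position $x+2^k$ has level $k+1$, so the signs differ. Hence this word is valid.

Now take a valid word indexed by $\mathbb Z$. By (W1), a shift of it satisfies $P_0$. Assume $P_k$. By (a) and (W2), $b$ alternates along the positions of level $k$. A shift by $3\cdot2^{k+1}$ preserves $P_k$, so we may assume that $b$ is canonical on them. Then (b) and (W2) give $P_{k+1}$. Thus the induction never stops. However, if the word has a period $\ell$ of level $k$, the alternation at level $k$ gives different labels to $x$ and $x+2\ell$, a contradiction.
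\end{proof}

\begin{lemma}\label{lem:wave}
A processor acquires a child only when it is cut or while it offers, and no loop is ever created. Suppose that a root $x$ launches a wave and later ends it. Every non-root then in its tree has kept the same parent since the launch, has executed (S) and (F) once for this wave, and is not busy. From that (S) on, it takes part only in waves of $x$, as long as it remains in the tree of the root $x$.
\end{lemma}

\begin{proof}
Parent pointers are set only by joins and handoffs. The target of a join is a root that keeps offering in that step, since it sees the request. The target of a handoff forms a pair with the old root, unless it is cut in the same step. This proves the first sentence.

The rest follows by induction on depth. When a processor becomes busy, all its children are idle, and it acquires no others. A child becomes done only through (S) and (F), and it stays done while its parent is busy. It cannot execute (S) again before its parent does so or launches a new wave.
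\end{proof}

A root is \emph{fresh} if it has reached the beginning of line 1 during the execution, by a cut or by a jump.

\begin{lemma}\label{lem:noalarm}
Suppose that $v$ is installed by a wave of a fresh root $x$ while it belongs to the tree of $x$. Then neither (C1) nor (C2) applies to $v$ until it is next installed or cut.
\end{lemma}

\begin{proof}
Let $x,v_1,\dots,v_d=v$ be the branch to $v$. By Lemma~\ref{lem:wave}, each $v_i$ receives the canonical label of $i$ from this wave. For $i<d$, it stays paused until $v_{i+1}$ is installed. Say that $v_i$ \emph{retires} when it is next installed or cut. After that it is blank or paused, with $out=\bot$, until $v_{i+1}$ retires too. The same is true of $x$ until $v_1$ retires. This excludes (C2).

Fix a track, and ignore the steps of $v_i$ from the moment when one of $v_i,\dots,v_d$ retires. If $v_i$ is still considered and $v_{i-1}$ is not, then $v_{i-1}$ has retired and displays nothing. We thus have a path of stations, started in their initial states, which stop from the top down. Children outside the path can only delay calls and turn their results into $0$.

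Say that a station $p$ is \emph{linked} to a lower station $q$ if two conditions hold. First, the messages picked up by $q$ always form a prefix of the calls of $p$. Second, a call of $p$ returns only after $q$ has answered it, and returns $1$ only if $q$ answered $1$. The handshake links each station to the next one, and links compose through a relay.

Suppose that an opener $o$ is linked to a closer $z$. Consider the successive messages $a$ picked up by $o$. By induction, $z$ has $reg=0$ and a free forwarder when the transmission of $a$ begins. So \sy{send} makes it call $a$, once. The polling ends only after this call has returned. Then \sy{get} restores $reg=0$, and returns $1$ only if the call did. Hence links also compose through the segment from $o$ to $z$.

By induction on the length, two stations are linked whenever the brackets between them are balanced. A matched closer therefore receives polls only with the label of its opener, and these do not clash, by Lemma~\ref{lem:word}. An unmatched closer is linked from the previous unmatched closer or from $x$. Since $x$ makes no call, it receives nothing. This excludes (C1).
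\end{proof}

\begin{lemma}\label{lem:loop}
Every loop is eventually destroyed.
\end{lemma}

\begin{proof}
Suppose that a loop lasts forever. Its cluster has no root and can only lose processors, so from some time on there is no cut in it.

A busy processor whose parent is not busy prevents that parent from becoming busy, and so is cut by (C3). Hence no such processor exists. It follows that the processors of the loop are all busy forever, or that none of them is ever busy. By induction on the distance from the loop, every wave status changes finitely often, so the labels are eventually fixed. No processor is blank, by (C4). An idle child of a busy processor eventually executes (S), since its own children become idle. So all pauses are lifted.

Unroll the loop into a line indexed by $\mathbb Z$, with finite trees attached, and lift the execution of the stations. By Lemma~\ref{lem:word}, the word on the line is not valid. A violation of (W1) causes a cut, so some opener on the line is matched with a closer that clashes with it. The \emph{scope} of an opener $o$ is the set of its descendants $w$ such that no station strictly between $o$ and $w$ is matched with $o$. Our opener has a finite scope. Since it polls whenever it restarts its loop or waits, the following claim yields an alarm, a contradiction.

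\emph{Claim.} If $o$ has a finite scope, all its calls return, and they are eventually \emph{exact}. This means that, during each call, every closer matched with $o$ picks up the message once; that these closers pick up nothing else; and that the result is the conjunction of their answers.

We use induction on the size of the scope. A station answers at most once before its first pick-up. From then on, the handshake makes it pick up and answer each call of its parent exactly once. Apart from the closers matched with $o$, the scope splits into \emph{blocks}: relays, and outermost inner openers together with their scopes. The \emph{exits} of a block are the relay itself, or the closers matched with the inner opener. Each block has two properties.
\begin{itemize}
\item[(B1)] If all calls of its exits return, it answers every message pending at its top.
\item[(B2)] Eventually, its exits call only in response to a message picked up at its top. Each calls that message once, and the answer is the conjunction of their results.
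\end{itemize}
Both are clear for a relay. For an inner opener, apply the induction hypothesis. While it polls, its closers receive no \sy{send}, so their forwarders all become free and a poll returns $1$. This gives (B1). After one transmission made entirely of exact calls, all forwarders are free and all registers are $0$. Every later transmission is then correct, which gives (B2).

Applying (B1) from the bottom of the scope upward shows that all calls of $o$ return. Applying (B2) from the top downward shows that they are eventually exact.
\end{proof}

\subsection{Proof of the Forest}\label{sec:forest}

A processor is \emph{sound} from the first moment when it is a fresh root, or belongs to the tree of a fresh root that ends line 1.

\begin{lemma}\label{lem:sound}
A sound processor never suffers a faulty cut. Consequently, an execution has at most $n$ faulty cuts and at most $2n$ joins.
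\end{lemma}

\begin{proof}
We show by induction on time that every sound non-root $v$, with parent $p$, satisfies the following.
\begin{itemize}
\item[(a)] $p$ is sound, or $p$ is a root that offers to $v$.
\item[(b)] If $v$ is busy, then so is $p$, and they do not form a pair.
\item[(c)] If $v$ is labeled, it was last installed as in Lemma~\ref{lem:noalarm}. If $v$ is blank, then $p$ is a root that offers to $v$, or a fresh root in line 1, or a labeled processor paired with $v$.
\end{itemize}
These conditions exclude (C1)--(C4). They hold for the whole tree when a fresh root ends line 1, by Lemma~\ref{lem:wave}.

When a sound root joins or hands off, it has ended line 1 since it last acquired a child. So the other processors of its tree are sound, labeled and not busy, and the conditions are preserved. By (a), only such a handoff can put a sound processor in a pair. The resulting cut is not faulty, it hits a processor that is not busy, and it yields a fresh root in line 1. A root that stops offering to its child also becomes a fresh root in line 1. It installs its blank child before it leaves that line. A busy sound processor ceases to be busy only when all its children are done, which preserves (b).

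Finally, suppose that $v$ is installed. Its parent is busy, hence not offering, hence sound. By (a) and (b), all its ancestors are sound and busy in the same wave. No sound processor lies on a loop, since loops are never created. So the ancestors lead to a sound root, which is fresh, and (c) is preserved.

A processor that is cut becomes sound, so it suffers at most one faulty cut. Only a faulty cut can increase the number of clusters, and by at most one. Each join decreases this number by one.
\end{proof}

We call joins and faulty cuts \emph{events}. Between events, the clusters do not change as sets of processors.

\begin{lemma}\label{lem:progress}
After the last event, every cluster succeeds in line 2 infinitely often.
\end{lemma}

\begin{proof}
There is no loop, by Lemma~\ref{lem:loop}, and every pair is resolved by a cut. No processor is busy under a parent that is not, so every wave ends, by induction on height. If $y$ offers to $x$ while $x$ asks $y$, both keep doing so until $x$ joins. So this situation does not occur, and a root can be held up forever only in line 4. In particular, every cluster runs \sy{Install} or \sy{Publish} infinitely often. From some time on, its symbol changes only through line 2.

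Suppose that some cluster succeeds finitely often. Its symbol is eventually constant. An adjacent cluster can then succeed only with this symbol, and a success changes its symbol. So it too succeeds finitely often. By connectivity, every cluster eventually has a constant symbol, displayed by all its processors.

If these symbols are all equal, no root stays in line 4, and the next check succeeds, a contradiction. Otherwise, among the clusters adjacent to one with a smaller symbol, choose $X$ with the least symbol. A root that keeps handing off visits every processor of its tree infinitely often, because a processor visited infinitely often hands off to each tree neighbor infinitely often. Hence the root of $X$ eventually asks some processor $y$ forever. The cluster $Y$ of $y$ has a smaller symbol. By the choice of $X$, it has no neighbor with a still smaller one, so its root keeps moving and reaches $y$. There it offers to a neighbor that never stops asking. This produces a join, a contradiction.
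\end{proof}

A cluster goes through line 1 between two successes, so all processors eventually become sound. We call a time \emph{calm} if they are all sound. By Lemma~\ref{lem:sound}, no continuation of the execution from a calm time has a faulty cut. In particular, clusters can only grow.

\subsection{Proof of the Clocks}\label{sec:clock}

After a calm time, the history of a processor splits into \emph{slots}. A slot begins when the processor takes a symbol newly chosen in line 2 or line 3. It ends in one of two ways. It is \emph{completed} if the checks of the cluster succeed, in which case the work is done and a different symbol follows. The \emph{check} of such a slot means the processor's own check in the successful wave. Otherwise it is \emph{aborted} by a join, in which case no work is done and \sy{Rest} follows.

A \emph{phase} consists of an \sy{Init} slot and all later slots before the next \sy{Init}. It is \emph{complete} if all its slots are completed. It has at most $n+1$ sweeps. Given a calm time $\tau_0$, let $\tau_{j+1}$ be the first time by which every processor has finished a complete phase begun after $\tau_j$. These times exist by Lemma~\ref{lem:progress}. Any phase in progress at or after $\tau_{j+1}$ began after $\tau_j$.

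By Proposition~\ref{prop:slow}, we cannot hope to number the phases consistently over the whole network. We can, however, match them across each edge.

\begin{lemma}\label{lem:comp}
Let $\Phi$ be a phase of $v$ begun after $\tau_j$, with $j\geq1$, whose \sy{Init} slot is completed. Let $u$ be a neighbor of $v$. There is a phase $\Psi$ of $u$, begun after $\tau_{j-1}$ and called the \emph{companion} of $\Phi$, with the following property. Suppose that the $i$-th slot of $\Phi$ is completed and is not \sy{Rest}. At its check, $u$ is in the $i$-th slot of $\Psi$, has completed the earlier ones, and has displayed the same $i$ symbols as $v$. Moreover, $u$ does no work of a later slot until the slot of $v$ ends.

In the absence of joins, this also holds for \sy{Rest}, and consecutive phases have consecutive companions.
\end{lemma}

\begin{proof}
At the check of a completed slot of $v$, the processor $u$ displays the same symbol. Its next slot has a different symbol, and so does any \sy{Rest} slot caused by a join. Their checks fail until the slot of $v$ ends. This proves the statement about work.

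Let $\Psi$ be the phase of $u$ at the \sy{Init} check of $v$. Consider two consecutive completed slots of $v$, with symbols $\sigma\neq\sigma'$ other than \sy{Rest}. Let $U_0,\dots,U_k$ be the slots of $u$ from the first check to the second. Thus $U_0$ has symbol $\sigma$, $U_k$ has symbol $\sigma'$, and $k\geq1$. It suffices to show that $U_0$ is completed and $k=1$.

In this interval $v$ displays $\sigma$ and then $\sigma'$. So any completed slot among $U_1,\dots,U_{k-1}$ has one of these symbols. If one of $U_0,\dots,U_{k-1}$ were aborted, all the following ones would be \sy{Rest}, which is false for $U_k$. So they are all completed. If $k\geq2$, then $U_1$ has symbol $\sigma'$, and $v$ displays $\sigma'$ from the check of $U_1$ on. The slot $U_2$ has another symbol, so it is neither completed nor equal to $U_k$, a contradiction.

Without joins no slot is aborted, and the same argument applies to all symbols.
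\end{proof}

In particular, when $v$ reads in sweep $j$, it sees $u$ peeled exactly when $j\geq2$ and $u$ passed sweep $j-1$ of the companion phase. Neither clock has changed since the \sy{Init} check of $v$.

We first prove that resets cease.

\begin{lemma}\label{lem:reset}
As long as no join occurs after $\tau_0$, each cluster resets in at most one phase begun after $\tau_2$.
\end{lemma}

\begin{proof}
Call a phase of a cluster $X$ \emph{flat} with value $c$ if every $v\in X$ and all its neighbors have clock $c$ at the \sy{Init} check of $v$. If a phase of $X$ contains \sy{Reset}, so do its companions, and the next phase of $X$ is flat with value $0$.

In a flat phase, all of $X$ passes the first sweep, and \sy{Move} follows. The companions have the same symbols, so every neighbor $u$ of $X$ passes the first sweep too. At that point the neighbors of $u$ have clock $c$ or $c+1$. None of them can go beyond $c+1$ while $u$ has clock $c$. So the increment of $u$ is legal and takes place. The same holds for the processors of $X$. Hence the next phase of $X$ is flat with value $c+1$, and $X$ does not reset again.
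\end{proof}

Next comes liveness. Here the bit $\beta$ ensures that clusters which never disagree are large enough to move.

\begin{lemma}\label{lem:live}
Between $\tau_0$ and $\tau_{n+3}$, there is a join, a reset or an increment.
\end{lemma}

\begin{proof}
Suppose not, so that all clocks are constant. Let $V_0=\emptyset$. Let $V_j$ be the set of processors $v$ such that each neighbor has clock $c_v$ or $c_v+1$, or is behind $v$ and lies in $V_{j-1}$. These sets increase with $j$. By Lemma~\ref{lem:comp} and induction, in a phase begun after $\tau_j$, a processor passes sweep $j$ exactly when it lies in $V_j$.

Hence the sequence of symbols of a phase begun after $\tau_{n+1}$ depends only on the cluster. Every cluster has a complete phase begun after $\tau_{n+2}$, and its companions show the same sequence. By connectivity, all clusters have the same sequence. Let $J$ be its number of sweeps.

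There is no \sy{Reset}, so each cluster is wholly peeled for the first time in sweep $J$. It thus gains a peeled processor in that sweep, and $V_0\subsetneq V_1\subsetneq\dots\subsetneq V_J$. For $j<J$, some cluster therefore has $\beta=1$ in sweep $j$. This bit appears in the next symbol, so every cluster has $\beta=1$. Each cluster thus gains a peeled processor in each of the $J$ sweeps, and has size at least $J$. So \sy{Move} follows, and the processors of $V_1\neq\emptyset$ increment, a contradiction.
\end{proof}

Finally we prove closure. The daemon may keep clusters in agreement for a long time and separate them later, so this proof must allow further joins.

\begin{lemma}\label{lem:closure}
If no clock is reset between $\tau_0$ and $\tau_{n+4}$, then every continuation of the execution from $\tau_{n+4}$ satisfies the safety property of \textbf{AU}.
\end{lemma}

\begin{proof}
Fix a continuation, and consider the time from $\tau_0$ until the first reset, if there is one. In this period clocks change only by legal increments. These preserve a difference of at most one across an edge, and they freeze both ends of any other edge. Every processor passes a sweep in a complete phase without \sy{Reset}. So neighboring clocks differ by at most one throughout. It remains to show that no reset occurs.

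For the analysis, give each processor a \emph{rank} $r(v)\in\{1,2,\dots,\infty\}$. It equals $\infty$ at $\tau_0$ and changes in two cases.
\begin{itemize}
\item When $v$ passes sweep $j$ in a phase begun after $\tau_j$, it becomes $\min(r(v),j)$.
\item When $v$ increments, it becomes one more than the largest rank of a neighbor behind $v$ after the step, or $1$ if there is none.
\end{itemize}

\emph{(i) If $u$ is behind $v$, then $r(u)+1\leq r(v)$.} After a legal increment, a processor is behind no neighbor. So increments preserve (i), by the second rule. Suppose that $v$ passes sweep $j$ in a phase begun after $\tau_j$, and that $u$ is behind $v$. Then $u$ passed sweep $j-1$ in the companion phase, which began after $\tau_{j-1}$, and $u$ has not incremented since. So $r(u)\leq j-1$, and (i) is preserved.

\emph{(ii) From $\tau_{n+3}$ on, $r(v)\leq s(v)+1$, where $s(v)$ is the size of the cluster of $v$.} By that time $v$ has finished a complete phase begun after $\tau_{n+2}$. In it, $v$ passed a sweep $j\leq s(v)+1$, which established the bound. Since $s(v)$ never decreases, we only have to consider an increment of $v$ in this phase or in a later one.

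Such an increment belongs to a \sy{Move} that follows a sweep $J\leq s(v)$. Let $u$ be behind $v$ afterwards. If $u$ had incremented in the companion phase, it would have been behind $v$ in the first sweep, and $v$ would not have passed it. So $u$ has not incremented. The companion also displays \sy{Move} after sweep $J$, so $u$ passed that sweep, in a phase begun after $\tau_{n+1}$. Hence $r(u)\leq J$, and the new rank of $v$ is at most $s(v)+1$.

\emph{(iii) In a phase begun after $\tau_j$, if $r(v)\leq j$ during the \sy{Init} slot, then $v$ passes sweep $j$ if it performs it.} We use induction on $j$. A neighbor $u$ that is behind $v$ in this sweep was behind $v$ at the \sy{Init} check of $v$. At that time $u$ was in the \sy{Init} slot of the companion phase, and $r(u)\leq j-1$ by (i). Ranks do not change during \sy{Init}. So $j\geq2$, and $u$ passed sweep $j-1$ by induction. Hence $v$ passes.

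A reset after $\tau_{n+4}$ would belong to a phase that every processor of the cluster began after $\tau_{n+3}$. Let $s$ be the size of this cluster. By (ii) and (iii), all its processors pass sweep $s+1$. So \sy{Reset} is not chosen.
\end{proof}

\begin{proposition}\label{prop:ss}
$\BU$ is a self-stabilizing unison on every network.
\end{proposition}

\begin{proof}
Every execution has a calm time after its last join. By Lemma~\ref{lem:reset}, it has finitely many resets. Taking $\tau_0$ after the last one, Lemma~\ref{lem:closure} gives a configuration $\gamma$ from which all continuations are safe. Each of these continuations has finitely many joins, so by Lemma~\ref{lem:live} it has infinitely many increments. A processor can make at most two legal increments while a neighbor makes none. By connectivity, every clock is incremented infinitely often. Hence $\gamma$ is legitimate.
\end{proof}

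\subsection{Stabilization Time}\label{sec:time}

\begin{proposition}\label{prop:time}
$\BU$ reaches a legitimate configuration within $n^{O(1)}$ rounds. From then on, every clock is incremented at least once in every $n^{O(1)}$ rounds.
\end{proposition}

\begin{proof}
There are at most $3n$ events. It therefore suffices to bound the waiting times in an interval without events.

\emph{Loops.} In the proof of Lemma~\ref{lem:loop}, labels and pauses settle in $O(1)$ rounds per unit of distance from the loop. Give each processor of the unrolled cluster the position of its parent plus one. Every branch shares an infinite initial part with the line, so the induction of Lemma~\ref{lem:word} can be run on all branches at once. A violation of (W1) is detected in one round. Otherwise, the induction stops at a level $k\leq\log_2n$, at a clash whose opener $o$ has level $k$, and $P_k$ holds on all branches. The branches of the scope of $o$ then carry prefixes of one bracket word. This word has length at most $2n$. Its nesting depth is at most $k+1$, because nested openers have decreasing levels.

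Suppose that the calls of the inner openers are already exact. Let $t(e)$ bound the duration of a call of an inner opener $e$. For a relay let $t(e)=O(n)$, which allows for one stale answer from each child. A block handles a message with $O(1)$ inner calls, apart from the polls made while the blocks below it are working. So, for an absolute constant $C$,
\[t(o)\leq C\Big(n+\sum_e t(e)\Big),\]
where $e$ ranges over the blocks along the word. This gives $t(o)=O(C^{k+1}n^2)=n^{O(1)}$. Each block spoils $O(1)$ calls before (B2) holds, so $O(n)$ more calls make those of $o$ exact. Adding these delays over the $k+1$ nesting depths, an alarm occurs within $n^{O(1)}$ rounds. An interval without events that is longer than this contains no loop.

\emph{Slots.} A wave takes $O(n)$ rounds. One pass through Algorithm~\ref{alg:root} takes $O(n\log n)$ rounds, apart from repetitions in line 4. The numbers of handoffs from a processor to its various tree neighbors differ by at most one, and so do those in the two directions of an edge. Hence $O(n^2)$ handoffs visit the whole tree. If no symbol is chosen for $O(n^3\log n)$ rounds, the roots of $X$ and $Y$ in the proof of Lemma~\ref{lem:progress} have time to meet and join. So some cluster succeeds within that many rounds.

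Consecutive successes of a cluster need different symbols at its neighbors. So the numbers of successes of adjacent clusters in any interval differ by $O(1)$, and every cluster succeeds once in every $n^{O(1)}$ rounds. A calm time is thus reached in $n^{O(1)}$ rounds. A complete phase has $O(n)$ slots, so each $\tau_{j+1}$ follows $\tau_j$ within $n^{O(1)}$ rounds.

\emph{Clocks.} By Lemma~\ref{lem:reset}, clusters reset at most $n$ times after $\tau_3$. Within $n^{O(1)}$ rounds we therefore find a period without resets that is long enough for Lemma~\ref{lem:closure}, with a new choice of $\tau_0$. It ends in a legitimate configuration. After that, Lemma~\ref{lem:live} gives an increment every $n^{O(1)}$ rounds. The numbers of increments of two neighbors in any interval differ by at most two, so any $2n^2$ consecutive increments involve every processor.
\end{proof}

\subsection{Conclusion}

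Propositions~\ref{prop:ss} and~\ref{prop:time} give the main result.

\begin{theorem}\label{thm}
For every $K\geq3$, $\BU$ is a deterministic self-stabilizing unison of period $K$ on every connected anonymous network, under the weakly fair distributed daemon. It needs no knowledge of the network. Besides its clock, a processor stores $O(1)$ bits and $O(1)$ pointers, hence $O(\log\Delta+\log K)$ bits in all. The stabilization time, and the delay between increments after stabilization, are $n^{O(1)}$ rounds.
\end{theorem}

\section{Concluding Remarks}\label{sec:concl}

Fairness decides whether deterministic self-stabilizing unison needs memory that grows with the network. On networks of bounded degree and size at most $n$, an unfair daemon forces $\Omega(\log n)$ bits, which matches the upper bound of~\cite{DIJM}. A weakly fair daemon allows $O(1)$ bits. The protocol $\BU$ has neither of the two properties, minimality and priority, that Dubois, Potop-Butucaru and Tixeuil~\cite{DPT} identified in earlier solutions. It uses auxiliary variables, and a processor whose increment is legal may have to wait for its neighbors. Proposition~\ref{prop:slow} shows that unbounded delays cannot be avoided with bounded memory.

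\paragraph{Open questions.} The protocol relies on pointers. We do not know whether a number of states independent of the degree suffices when a processor sees only the set of its neighbors' states, as in~\cite{EK,DIJM}. We have not tried to optimize the polynomial bounds, and the best rate achievable with bounded memory is unknown. Finally, a crash stops every clock under our specification. The specification of~\cite{DPT} avoids this by allowing decrements, and it is natural to ask whether their crash-tolerant unison on chains and rings can also be achieved with bounded memory.

\end{document}
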